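# Polling with large switchover times: optimality under sharp moment conditions, a convergence rate, and aperiodic optima

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu, Dong and Perry proved that a periodic binomial-exhaustive policy is asymptotically optimal among Markovian controls for polling systems with large switchover times. They assume that an optimal periodic fluid orbit exists and that a uniform integrability condition holds. We show that the first assumption can fail, even for linear costs, and that no fixed periodic binomial-exhaustive policy is then asymptotically optimal. We prove an optimality theorem that needs neither assumption. A single, possibly aperiodic, binomial-exhaustive policy is asymptotically optimal against all schedules, including those that know the future. For costs of degree $p$ we find the necessary and sufficient moment condition for reaching the fluid optimum. For locally Lipschitz costs we obtain a convergence rate.

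## 1. Model and results

### 1.1 The model

We use the model of [1]. There are $K\ge2$ first-come-first-served (FCFS) queues. Queue $k$ has Poisson arrivals of rate $\lambda_k>0$ and i.i.d. service times distributed as $S_k$, with mean $1/\mu_k$. Put $\rho_k=\lambda_k/\mu_k$ and assume $\rho=\sum_k\rho_k<1$.

At *stage* $j=1,2,\dots$ the server visits queue $k(j)$ and then incurs a switchover. The table $k(\cdot)$ has period $I$ and contains every queue. The *phase* of stage $j$ is $j\bmod I$, and $I$ consecutive stages form a *cycle*.

In system $n$, switchover $j$ lasts $nv_j$, where the law of $v_j$ depends on $n$ and on the phase. As in [1, Assumption 1], $\mathbb Ev_j=s_j$ and $v_j\to s_j$ in probability as $n\to\infty$, hence also in $L^1$. We assume $s=s_1+\dots+s_I>0$. All primitives are independent, and the initial state is deterministic.

Let $Q(t)$ be the queue-length vector at time $nt$, divided by $n$. For a continuous cost $\psi:\mathbb R_+^K\to\mathbb R_+$, set
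$$J^n(t)=\frac1t\int_0^t\psi(Q(u))\,du .$$

A *schedule* is any choice of the numbers of customers served at the successive visits. It may depend on the entire future. As in [1], the server does not idle, except that it may wait for the first arrival when it finds a queue empty. A *policy* is a nonanticipating schedule, possibly randomized and history-dependent.

For $r\in[0,1]^{\mathbb N}$, the binomial-exhaustive policy $\mathrm{BE}(r)$ acts as follows. On finding $N$ customers at stage $j$, it draws $Y\sim\mathrm{Bin}(N,r_j)$ and serves until $N-Y$ remain. When $r$ has period $LI$, this is the $L$-cycle version of Levy's policy used in [1].

A *fluid stage* from $x$ with ratio $r\in[0,1]$ and queue $k=k(j)$ moves with velocity $\lambda-\mu_ke_k$ for time
$$b_j=rx_k/(\mu_k-\lambda_k),$$
and then with velocity $\lambda$ for time $s_j$. A *trajectory* $q$ is a concatenation of consecutive fluid stages. A *periodic equilibrium* (PE) is a trajectory that closes up after some number $L\ge1$ of cycles. PEs exist: serve queue $k$ for time $\rho_ks/(1-\rho)$ per cycle and start high enough. As in [1], $c_*$ denotes the infimum of the time-average costs of all PEs.

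### 1.2 Previous results

To my knowledge, the best result for this problem is [1, Theorem 1]. It assumes that $\psi$ is nondecreasing, that a PE attains $c_*$, and that the stationary cycle costs of the corresponding policy are uniformly integrable. It concludes that this policy is asymptotically optimal among a class of Markovian controls. No rate is given.

Uniform integrability is verified in [1, Theorem 2], using [2], when the switchovers have all exponential moments, all their scaled moments converge, and one of the following holds:

- $\psi$ has linear growth and $\mathbb ES_k^2<\infty$;
- $\psi$ has polynomial growth and the service times have exponential moments.

Attainment of $c_*$ is proved in [1] for cyclic tables with separable convex costs. Whether it always holds is left open in [1, Section 4].

There is related work on three sides. Moment criteria for a fixed branching process with immigration appear in [3, 4]. Near-optimality of periodic protocols for a deterministic maximal-work criterion is proved in [5]. Balanced sequences arise in open-loop polling in [6], where the optimum for two deterministic queues is always periodic.

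### 1.3 New results

We do not require $\psi$ to be monotone. We assume
$$\liminf_{|x|\to\infty}\psi(x)>c_*,\tag{C}$$
which holds whenever $\psi(x)\to\infty$. Some such condition is needed to compare against unstable schedules; see the remark in Section 3. For real $p\ge1$, the moment condition is
$$\mathbb ES_k^{p+1}<\infty\ \text{ for all }k,\qquad d_n:=n^{-1/2}+\max_j\|v_j-s_j\|_{p+1}\to0.\tag{M$_p$}$$

**Theorem 1.** Assume (C).

**(a)** There are constants $\delta_n\to0$ such that, almost surely, every schedule satisfies
$$\liminf_{t\to\infty}J^n(t)\ge c_*-\delta_n .$$

**(b)** There is a sequence $r^*$, depending only on $\psi$ and the fluid data, with the following property. If $\psi(x)=O(1+|x|^p)$ and (M$_p$) holds, there are $\delta_n'\to0$ such that, under $\mathrm{BE}(r^*)$ and for all large $n$,
$$\limsup_{t\to\infty}J^n(t)\le c_*+\delta_n'\ \text{ a.s.},\qquad \limsup_{t\to\infty}\mathbb EJ^n(t)\le c_*+\delta'_n .$$
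If a PE attains $c_*$, its ratios may be used as $r^*$.

**(c)** If, in addition to the hypotheses of (b), $\psi$ is locally Lipschitz, then $\delta_n,\delta_n'=O(d_n)$. Moreover, for every large $L$, some $L$-cycle policy satisfies the bounds in (b) with error $C(d_n+1/L)$, where $C$ is independent of $n$ and $L$.

By Fatou's lemma, $\mathrm{BE}(r^*)$ is asymptotically optimal in the sense of [1]. The optimality gap in (c) is $O(n^{-1/2})$ if the switchovers are deterministic or are sums of $n$ i.i.d. variables in $L^{p+1}$.

**Theorem 2.**

**(a)** Suppose $\psi(x)/|x|^p$ is bounded above and away from zero for large $|x|$. A sequence of policies with $\limsup_n\limsup_t\mathbb EJ^n(t)\le c_*$ exists if and only if (M$_p$) holds.

**(b)** There is a system with deterministic switchovers and a Lipschitz cost satisfying (C) in which, for some $a>0$ and all large $n$, every policy has $\liminf_tJ^n(t)\ge c_*+an^{-1/2}$ almost surely.

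The next theorem answers the attainment question in the negative.

**Theorem 3.** Take four queues, the table $(1,2,3,4,1,4,3)$, and
$$\lambda_k=1,\qquad \mu_k=1+1/\varepsilon,\qquad \psi(x)=10x_1+x_2+x_3+27x_4,$$
$$(s_1,\dots,s_7)=(\varepsilon\theta,\varepsilon\theta,\varepsilon\theta,\varepsilon\theta,1,20,1).$$
For every sufficiently small $\varepsilon>0$ the following hold.

**(a)** For uncountably many $\theta\in[1,3]$, no PE attains $c_*$. For these $\theta$, under (M$_1$), no fixed periodic binomial-exhaustive policy is asymptotically optimal.

**(b)** For every $L\ge1$ there is a $\theta\in[1,3]$ for which the shortest optimal PE has exactly $L$ cycles.

The potential in Lemma 4 adapts the sub-actions of ergodic optimization [7]. Taking minima of trajectories and exchanging their futures are ideas from Aubry–Mather theory [8].

## 2. The fluid problem

Use the norm $|x|=\sum_k|x_k|/\mu_k$ and its operator norm. Put $B_R=\{x\ge0:|x|\le R\}$ and $\rho_0=\min_k\rho_k$.

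The *states* $x^j$ of a trajectory are its values at the starts of stages. A trajectory *lies in* $B_R$ if its states do. We write $\int f$ for the time integral of $f(q)$ along a trajectory.

The norm $|q|$ decreases at rate $1-\rho$ during visits and increases at rate $\rho$ during switchovers. Since $K\ge2$, throughout a stage started from $x$,
$$\rho_0|x|\le |q|\le |x|+s.\tag{1}$$
Also,
$$x^{j+1}=A_j(r_j)x^j+s_j\lambda,$$
where $A_j(r)$ is a nonnegative matrix of norm at most 1.

Call a ratio sequence *$N$-contracting* if every product of $NI$ consecutive matrices has norm at most $1/2$. A product of $\ell$ consecutive matrices then has norm at most $2\gamma^\ell$, where $\gamma=2^{-1/(NI)}$. Trajectories with these ratios are therefore bounded and approach one another geometrically.

**Lemma 1 (contraction and closing).** Let $N\ge 2R/(s\rho_0)$ be an integer.

(i) The ratios of any trajectory in $B_R$ are $N$-contracting.

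(ii) For every trajectory in $B_R$ with $L\ge N$ cycles, there is a PE in $B_{5R}$ with the same ratios. For locally Lipschitz $f$, the two integrals of $f$ differ by at most a constant depending on $f$ and $R$, but not on $L$.

*Proof.* (i) Consider $NI$ consecutive stages. Let $\Phi$ be their matrix product, and let $\Phi_i$ be the product over those after stage $i$. Nonnegativity gives $|\Phi_i\lambda|\ge\rho_0\|\Phi_i\|\ge\rho_0\|\Phi\|$. The final state dominates $\sum_is_i\Phi_i\lambda$, so $R\ge Ns\rho_0\|\Phi\|$.

(ii) The affine map of the $L$ cycles is a $1/2$-contraction of $\mathbb R_+^K$. It moves the initial state by at most $2R$, so its fixed point is within $4R$ of that state. The distance between corresponding states of the two trajectories never increases and decays geometrically. Sum the differences of the stage integrals. ∎

**Lemma 2 (confinement).** Given a continuous $\varphi$ and $\eta,R_1>0$, there is an $R$ with the following property. Let $f\le\varphi$ be continuous, with $f(x)\ge\eta$ for $|x|\ge\rho_0R_1$. Every finite trajectory with both endpoints in $B_{R_1}$ can be replaced by a trajectory in $B_R$ with the same endpoints, the same endpoint phases, and no larger $\int f$.

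*Proof.* Introduce the linear coordinates
$$z_k=\frac{x_k}{\mu_k}+\frac{\rho_k}{1-\rho}\sum_l\frac{x_l}{\mu_l}.\tag{2}$$
The orthant becomes the cone $\{z:z_k\ge\rho_k\sum_lz_l\text{ for all }k\}$, on which $\sum_lz_l=|x|/(1-\rho)$.

A visit to $k$ lowers only $z_k$, at unit rate, and a switchover adds a fixed vector. The cone is closed under coordinatewise minima. Hence the stage-by-stage minimum of two trajectories, in these coordinates, is a trajectory. Moreover,
$$|y|\le\rho_0|x|\quad\Longrightarrow\quad z(y)\le z(x).\tag{3}$$

Put $R_2=R_1/\rho_0$ and $R_3=(R_2+2s)/\rho_0$, and let $R>R_3$. Consider a maximal run of states outside $B_{R_1}$ that also leaves $B_R$. Let

- $i_0$ be its first index with norm at least $R_2$;
- $i_1$ be its last index with norm at least $R_3$;
- $i_2$ be the first index after the run.

By (1), $|x^{i_0}|\le R_2+s$. From $x^{i_0}$, run fewer than $I$ stages without service to reach the phase of $i_1$. Call the resulting state $y^{i_1}$, and continue without service to define $y^j$ for $j\ge i_1$.

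By (3), the minimum of the trajectories $x$ and $y$ equals $y$ at $i_1$ and equals $x$ at $i_2$. For $i_1<j\le i_2$ we have $|x^j|<R_3$, so the minimum also equals $x$ as soon as $|y^j|\ge R_3/\rho_0$. This takes at most a number of stages depending only on $R_1$.

Following the minimum therefore gives a shortcut from $x^{i_0}$ to some $x^{i_3}$ with $i_1<i_3\le i_2$. The shortcut lies in $B_{R_3}$ and has a bounded number of stages. Its integral is at most a constant $C$ independent of $f$ and $R$.

The piece it replaces lasts at least $R-R_2-s$, and $f\ge\eta$ on it by (1). Choose $R$ with $\eta(R-R_2-s)\ge C$, and make this replacement in every such run. ∎

**Lemma 3.** Under (C), there are PEs in a common ball whose average costs tend to $c_*$. There is also a contracting sequence $r^*$ whose trajectories have average cost $c_*$.

*Proof.* Choose $\eta,R_1>0$ such that $\psi\ge c_*+2\eta$ for $|x|\ge\rho_0R_1$. For $0<\delta\le\eta$, some PE has $\int(\psi-c_*-\delta)<0$. By (1), it has a state in $B_{R_1}$. Start it there and apply Lemma 2. The result is a closed trajectory with negative integral, hence a PE of average cost below $c_*+\delta$. It lies in a ball $B_R$ independent of $\delta$.

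Let $P_1,P_2,\dots$ be such PEs, started at phase 1, with costs tending to $c_*$. Let $L_i$ be the number of cycles of $P_i$, and take $N$ from Lemma 1. Form $r^*$ from successive blocks, where block $i$ repeats the ratios of $P_i$ exactly $N+iL_{i+1}$ times.

Any $2N$ consecutive cycles contain $N$ consecutive cycles within one block. Thus $r^*$ is $2N$-contracting. In block $i$, a trajectory with these ratios approaches $P_i$ geometrically, uniformly in $i$. Block lengths tend to infinity, and one period of $P_{i+1}$ is negligible compared with block $i$. Stage costs and durations are uniformly continuous on bounded sets, so the average cost converges to $c_*$. ∎

**Lemma 4 (potential).** Assume (C), and let $f\ge\psi-c_*$ be locally Lipschitz. There are compactly supported Lipschitz functions $h_j=h_{j+I}$ such that every fluid stage $j$, from $x$ to $x'$, satisfies
$$\int f+h_{j+1}(x')-h_j(x)\ge0.\tag{4}$$

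*Proof.* Let $h_j(x)\le0$ be the infimum of $\int f$ over all finite trajectories from $x$ at stage $j$, including the empty one. Then (4) is immediate once $h_j$ is finite. Take $\eta,R_1$ as in Lemma 3.

*Boundedness.* Stages starting outside $B_{R_1}$ have nonnegative integral. Up to the integral over one stage starting in $B_{R_1}$, it therefore suffices to bound trajectories with both endpoints in $B_{R_1}$. By Lemma 2, we may take them in $B_R$. Remove fewer than $I$ stages to leave whole cycles. If fewer than $N$ cycles remain, the integral is bounded. Otherwise Lemma 1(ii) applies, and $\int f\ge0$ on every PE. Hence $h_j\ge-C$.

*Support.* A trajectory with no state in $B_{R_1}$ has nonnegative integral. One that reaches such a state from $x\notin B_{R_1}$ has integral at least $\eta(|x|-R_1)-C$. Thus $h_j(x)=0$ for large $|x|$.

*Lipschitz continuity.* Enlarge $R_1$ so that the supports lie in $B_{R_1-1}$. For $x\in B_{R_1}$, stop a competing trajectory one stage after its last state in $B_{R_1}$, if it continues that far. Apply Lemma 2 up to that state. This restricts the infimum to trajectories in a fixed ball. By Lemma 1(i), using the same ratios from another point $x'\in B_{R_1}$ changes the integral by at most $C|x-x'|$. ∎

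When $\psi$ is locally Lipschitz, take $f=\psi-c_*$ and call the left side of (4) the *slack*. A bounded two-sided infinite trajectory is *calibrated* if all its slacks vanish. By telescoping, a PE is optimal exactly when its periodic extension is calibrated.

We will use the following compactness principle.

> **(K)** If infinite trajectories in a common ball have upper mean slacks tending to zero, then suitable shifts by whole cycles converge, along a subsequence, to a calibrated trajectory.

Indeed, slacks are nonnegative, so one can choose segments of growing length whose total slack tends to zero. Centre these segments and use compactness of states and ratios. In particular, calibrated trajectories exist by Lemma 3.

## 3. Proof of Theorem 1(a)

Define the *distance* between two stage paths as the absolute difference of their durations plus their uniform distance. Here both paths start at time zero and are frozen after they end. In this section, constants $C$ do not depend on $n$ or on the schedule.

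Fix $\delta>0$ and a locally Lipschitz $f$ with $\psi-c_*\le f\le\psi-c_*+\delta$. Such an $f$ exists by a partition of unity. If $\psi$ is locally Lipschitz, take $\delta=0$. Let $h_j$ be given by Lemma 4, and let $B$ be a ball outside which $f\ge0$ and all $h_j$ vanish. Write $T_j$ for the scaled start time of stage $j$, and put $X^j=Q(T_j)$.

Attach service times to arriving customers. For an interval $\Delta$ of scaled time, let $a_k(\Delta)$ and $w_k(\Delta)$ be the number and total work of the class-$k$ arrivals in it, both divided by $n$. For an integer $H$ chosen below and integers $i\ge H$, put
$$\zeta_i=\max_k\sup_{\Delta\subset[i-H,\,i+1+H]}\Big(\big|a_k(\Delta)-\lambda_k|\Delta|\big|+\big|w_k(\Delta)-\rho_k|\Delta|\big|\Big).$$
Set $\zeta_i=\infty$ for $i<H$.

The sequence $(\zeta_i)_{i\ge H}$ is stationary and finitely dependent. The functional law of large numbers gives $\mathbb E(\zeta_H\wedge1)\to0$. If the service times have finite variance, Doob's inequality gives $\mathbb E\zeta_H=O(n^{-1/2})$.

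Call a time $t$ *good* if $\zeta_{\lfloor t\rfloor}\le1$, and *bad* otherwise. Call stage $j$ *marked* if $Q(t)\in B$ at some good $t\in[T_j,T_{j+1}]$.

**Claim.** For suitable $H$, the visit in a marked stage has length at most $C$, and $|X^j|\le C$. If also $|v_j-s_j|\le1$, the stage is within distance $C(\zeta_{\lfloor t\rfloor}+|v_j-s_j|)$ of a fluid stage from $X^j$.

*Proof.* Write $\zeta=\zeta_{\lfloor t\rfloor}$ and $k=k(j)$. Within the window defining $\zeta$, each scaled service time is at most $\zeta$, and each class-$k$ interarrival gap is at most $\zeta/\lambda_k$. The constants $C_0\le C_1$ below do not depend on $H$, provided $H$ is large.

Since $Q(t)\in B$ and service is FCFS, everyone present at $t$ arrived after $t-C_0$. Some queue is not served during the stage, so also $t-T_j\le C_0$. Thus at most $C_0$ units of work were done in $[T_j,t]$. By FCFS again, everyone present at $T_j$ arrived after $t-C_1$.

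The class-$k$ work present at $t$ is at most $\rho_kC_0+1$. At most $\rho_ku+1$ more arrives by time $t+u$, for $u\le H$. After enlarging $C_1$, the visit therefore ends by $t+C_1$. Fix $H>C_1+s+1$. This proves the first assertion. When $|v_j-s_j|\le1$, it also places the whole stage inside the window.

Let $b'$ be the length of the visit. The customers who depart during its first $u$ time units are consecutive arrivals within the window. Their scaled total work is $u+O(\zeta)$, so their scaled number is $\mu_ku+O(\zeta)$. Hence, throughout the stage,
$$Q(T_j+u)=X^j+\lambda u-\mu_k(u\wedge b')e_k+O(\zeta).$$
Since $Q_k\ge0$, we have $b'\le X^j_k/(\mu_k-\lambda_k)+O(\zeta)$. The fluid stage with visit length $\min\{b',X^j_k/(\mu_k-\lambda_k)\}$ has the required property. ∎

Let $\beta_j$ be the amount of bad time in stage $j$. For some unit interval $[i(j),i(j)+1)$ meeting the stage,
$$\int_{T_j}^{T_{j+1}}f(Q)+h_{j+1}(X^{j+1})-h_j(X^j)\ge-C\big(\zeta_{i(j)}\wedge1+|v_j-s_j|\big)-c_*\beta_j.\tag{5}$$
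To check this, recall that $f\ge-c_*$ and that the $h_j$ are bounded. There are four cases.

- If the stage is marked and $|v_j-s_j|\le1$, use the Claim and (4).
- If it is marked and $|v_j-s_j|>1$, its duration is at most $C|v_j-s_j|$.
- If it never meets $B$, the left side is nonnegative.
- Otherwise it meets $B$ only at bad times. Choose $i(j)$ with $\zeta_{i(j)}>1$.

All but two of the stages meeting a unit interval are contained in it, and the contained stages have $\sum v_j\le1$. Since $s>0$, the number of stages meeting the interval is at most $C(1+\sum|v_j-s_j|)$, where the sum is over the contained stages.

At most $\nu(t)=\min\{j:v_1+\dots+v_j>t\}$ stages start by time $t$. The unfinished stage contributes at least $-C(1+|v_j-s_j|)$ if it is marked. Otherwise it contributes at least $-c_*$ times its bad time before $t$. Summing (5) gives
$$\int_0^tf(Q)\ge-C-C\sum_{0\le i\le t}(\zeta_i\wedge1)-C\sum_{j\le\nu(t)}|v_j-s_j|.$$

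The right side does not depend on the schedule, and $\nu(t)/t\to I/s$ almost surely. By the strong law, simultaneously for all schedules,
$$\liminf_tJ^n(t)\ge c_*-\delta-C\Big(\mathbb E(\zeta_H\wedge1)+\max_j\mathbb E|v_j-s_j|\Big).$$
Letting $\delta$ decrease slowly with $n$ proves (a). Taking $\delta=0$ proves the bound on $\delta_n$ in (c). ∎

**Remark on (C).** Take two cyclically polled queues and $\psi(x)=x_1$. Exhausting queue 1 and never serving queue 2 has fluid cost $\lambda_1s/2$. This is less than $c_*=\lambda_1(1-\rho_1)s/(2(1-\rho))$, the value given by [1, Proposition 4.1]. So (C) cannot simply be dropped. The proof in [1] restricts attention to tight sequences of stable controls.

For any continuous $\psi\ge0$, the bound $\liminf_n\liminf_tJ^n(t)\ge c_*$ still holds for schedules satisfying the tightness condition
$$\lim_{R\to\infty}\limsup_n\limsup_t\frac1t\int_0^t1\{|Q(u)|>R\}\,du=0.$$
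To see this, apply (a) to $\psi+(c_*+2)\min\{1,(|x|-R)^+\}$. For large $R$, the infimum of this cost over PEs lies in $[c_*,c_*+1]$, so (C) holds. Then let $R\to\infty$.

## 4. Proof of Theorem 1(b) and (c)

**Proposition 5.** Assume $\psi(x)=O(1+|x|^p)$ and (M$_p$). Let $r$ be $N$-contracting, and suppose its fluid trajectory from $0$ has average cost $c$. For every $\delta>0$ and all large $n$, under $\mathrm{BE}(r)$,
$$\limsup_t|J^n(t)-c|\le\delta+C_\delta d_n\ \text{ a.s.},\qquad\limsup_t\mathbb EJ^n(t)\le c+\delta+C_\delta d_n.$$
The constants and the threshold on $n$ depend on $r$ only through $N$. If $\psi$ is locally Lipschitz, $\delta=0$ is allowed.

*Proof.* Put $m=p+1\ge2$. We use a standard fact: a stable M/G/1 queue with service times in $L^m$ has busy-period length in $L^m$, and the Poisson arrival counts of all classes during a busy period are also in $L^m$. This follows from the moment theorems for first-passage times and stopped sums in [9, Chapters 1 and 3].

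We may construct the process by giving each stage its own independent inputs:

- uniform variables $U_1,U_2,\dots$ for the binomial draw;
- i.i.d. busy periods of the visited queue, together with the arrivals of all classes during them;
- the variable $v_j$, and a Poisson arrival process for the switchover.

The visit consists of the first $Y$ busy periods, where $Y$ is the binomial draw.

Suppose $M_\ell\ge0$ is a submartingale with $\|M_\ell\|_m\le C\sqrt\ell$ for $\ell\ge1$. Doob's inequality on $[0,n]$ and on the intervals $[2^in,2^{i+1}n]$ gives
$$\Big\|\sup_\ell\frac{M_\ell}{n+\ell}\Big\|_m\le C'n^{-1/2}.\tag{6}$$
This applies to three processes:

1. $\sup_{u\in[0,1]}|\sum_{i\le\ell}(1\{U_i\le u\}-u)|$, by the Dvoretzky–Kiefer–Wolfowitz inequality;
2. the norm of the centred partial sums of busy-period lengths and arrival counts, by the Marcinkiewicz–Zygmund inequality;
3. the norm of the centred Poisson process for the switchover.

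Let $\xi_j$ be $1/n$ plus the sum of the three suprema in (6) for stage $j$. Put
$$\chi_j=(1+v_j)\xi_j+|v_j-s_j|.$$
The $\chi_j$ are independent, their laws depend only on $n$ and the phase, and $\|\chi_j\|_m\le Cd_n$.

The mean busy period of queue $k$ is $1/(\mu_k-\lambda_k)$, and $Y\le nX^j_k$. Within one busy period, each queue length changes by at most one plus its arrival count. The length and arrival counts of the $\ell$th busy period are at most $C\xi_j(n+\ell)$. It follows that stage $j$ is within distance $C\chi_j(1+|X^j|)$ of the fluid stage from $X^j$ with ratio $r_j$.

Let $x^j$ be the bounded fluid trajectory from $0$, and put $E_j=|X^j-x^j|$. Contraction gives
$$E_j\le2\gamma^{j-1}E_1+C\sum_{i<j}\gamma^{j-1-i}\chi_i(1+E_i).$$
By induction, $E_j\le W_j$, where
$$W_1=2E_1,\qquad W_{j+1}=(\gamma+C\chi_j)W_j+C\chi_j.$$
The distance between the $j$th stages of $Q$ and of the fluid trajectory is at most $C'W_{j+1}$.

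For large $n$, $\|\gamma+C\chi_j\|_m\le(1+\gamma)/2<1$. Extend the independent sequence $\chi_j$ to $j\in\mathbb Z$ and define
$$W_j^\circ=\sum_{i<j}C\chi_i\prod_{i<l<j}(\gamma+C\chi_l).$$
This sequence is stationary and ergodic under shifts by $I$. Independence gives $\|W^\circ_j\|_m\le Cd_n$. Moreover,
$$W_j\le W_j^\circ+W_1\prod_{1\le i<j}(\gamma+C\chi_i),$$
and the last term decays geometrically in $L^m$.

Let $g_j$ be the integral of $\psi-c$ over fluid stage $j$, so that $\sum_{j\le\ell}g_j=o(\ell)$. The corresponding integral along $Q$ differs from $g_j$ by at most
$$Z_j=\delta+C_\delta(W_{j+1}+W_{j+1}^m).$$
For $W_{j+1}\le1$ this follows from local uniform continuity, with $\delta=0$ allowed in the Lipschitz case. For $W_{j+1}>1$ it follows from the growth bound. An unfinished stage contributes at most $C(1+W_{j+1}^m)$ in absolute value. After enlarging $C_\delta$,
$$\Big|\int_0^t(\psi(Q)-c)\Big|\le C+\max_{\ell\le\nu(t)}\Big|\sum_{j\le\ell}g_j\Big|+\sum_{j\le\nu(t)}Z_j.\tag{7}$$
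The ergodic theorem proves the almost sure assertion, after rescaling $\delta$.

For expectations, apply the same estimate to the part of $[0,t]$ covered by the first $\ell_t=\lceil2It/s\rceil$ stages. This replaces $\nu(t)$ by the deterministic number $\ell_t$ in (7).

A later stage $j$ contributes only if $T_j\le t$, and its conditional expected cost is at most $C(1+|X^j|)^m$. On this event $v_1+\dots+v_{j-1}\le t$, and $X^j$ is bounded by the initial state plus all arrivals up to $t$. In the original model, arrivals and switchovers are independent. The later stages thus contribute at most
$$C_n(1+t)^m\sum_{j>\ell_t}\mathbb P(v_1+\dots+v_{j-1}\le t).$$
This tends to zero as $t\to\infty$, by the lower-tail Chernoff bound for nonnegative variables. ∎

Theorem 1(b) follows from Proposition 5 and Lemma 3. If an optimal PE exists, its ratios are contracting by Lemma 1 and may be used instead. Taking $\delta=0$ gives the bound on $\delta_n'$ in (c).

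Finally, any $L$ cycles of a calibrated trajectory have $\int(\psi-c_*)\le2\max_j\|h_j\|_\infty$. For large $L$, Lemma 1(ii) turns them into a PE of average cost at most $c_*+C/L$, in a ball independent of $L$. Proposition 5 applies uniformly to these PEs. This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

Under any policy, service occupies at most a fraction $\rho$ of the time in the long run. Each stage adds one switchover and at most one exponential wait. Hence the lower limit of the number of cycles per unit scaled time is almost surely at least some $a_0>0$, independent of $n$ and the policy. Also, each switchover length, together with the arrivals during that switchover, is independent of the past.

**(a)** Sufficiency is Theorem 1(b).

Suppose first that $\mathbb ES_k^{p+1}=\infty$. Under any schedule, queue $k$ dominates the FCFS M/G/1 queue with the same input and a dedicated server. That queue has regeneration cycles of finite mean length. By Jensen's inequality, the expected integral of the $p$th power of its length during the first service of a cycle is at least
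$$\mathbb E\int_0^{S_k}(\lambda_ku)^p\,du=\infty.$$
Thus $J^n(t)\to\infty$ almost surely.

Suppose instead that $\|v_i-s_i\|_{p+1}\not\to0$ for some phase $i$. Since $v_i\to s_i$ in probability,
$$\limsup_n\mathbb E[v_i^{p+1};\,v_i>M]>0\quad\text{for every }M.\tag{8}$$

Choose a continuous $\psi_0$ with $\psi/2\le\psi_0\le\psi$, equal to $\psi$ on a large ball and to $\psi/2$ outside a larger ball. The radius in Lemma 2 is uniform over all the resulting functions $f=\psi_0-c_*$. If the first ball is large enough, any PE with $\int(\psi_0-c_*)<0$ could therefore be confined to the region where $\psi_0=\psi$, which is impossible. So $\psi_0$ has the same value $c_*$. By Theorem 1(a), its long-run cost is at least $c_*-o(1)$.

Fix a large $M$. Given $v_j=v>M$, with probability at least $1/2$ the scaled class-1 arrivals in the first half of the switchover are at least $\lambda_1v/4$. On this event, the second half contributes at least $a_1v^{p+1}$ to $\int(\psi-\psi_0)$, where $a_1>0$ is independent of $n$. The strong law gives
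$$\liminf_tJ^n(t)\ge c_*-o(1)+\tfrac12a_0a_1\mathbb E[v_i^{p+1};\,v_i>M]\quad\text{a.s.}$$
Now use (8) and Fatou's lemma.

**(b)** Take two cyclically polled queues with positive deterministic switchovers. Let $\psi$ be the distance to the orbit of a fixed one-cycle PE. Then $c_*=0$, and the orbit lies on at most four lines.

Fix a time in the second half of a switchover. The arrival counts since the switchover began are independent Poisson variables whose atoms have mass $O(n^{-1/2})$. Whatever the starting state, the probability that $Q$ is within $a_2n^{-1/2}$ of one of the four lines is at most $C(a_2+n^{-1/2})$. This is below $1/2$ for small $a_2$ and large $n$.

Each switchover therefore has conditional expected $(\psi\wedge1)$-cost at least $a_3n^{-1/2}$, with $a_3>0$. The strong law for bounded martingale differences finishes the proof. ∎

## 6. Proof of Theorem 3

Write $\mu=1+1/\varepsilon$, $(c_1,\dots,c_4)=(10,1,1,27)$ and $f=\psi-c_*$. Let $g_j$ be the integral of $f$ over stage $j$. A visit to $k$ with ratio $r$ lasts $\varepsilon rx_k$. All $O(\cdot)$ constants in this section are absolute, and $\varepsilon$ is sufficiently small.

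We show that a calibrated trajectory makes only one real decision per cycle: it either skips or exhausts queue 1 at the first stage. The frequency of exhausting turns out to depend continuously on $\theta$ and to run from 1 to 0.

We need two tools. First, suppose $x^j$ is calibrated and $\tilde x^j$ is a trajectory with $\tilde x^j-x^j\to0$ geometrically. Telescoping (4) gives
$$\sum_{j\ge1}(\tilde g_j-g_j)\ge h_1(\tilde x^1)-h_1(x^1).\tag{9}$$

Second, let $j<j'$ be visits to queue $k$, with no service of $k$ between them. Let $D$ be the time from the end of visit $j$ to the start of visit $j'$. Move service time $u$ from the start of $j'$ to the end of $j$. This service is advanced by $D$, and the intervening service is delayed by $u$. The total cost changes by exactly
$$\mu u\Big[\sum_{j<i<j'}c_{k(i)}b_i-c_kD\Big].\tag{10}$$

### Step 1. Calibrated trajectories are exhaustive at phases 2–7

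Take a calibrated trajectory and put $X=\sup_t\sum_kq_k(t)<\infty$. Suppose visit $j$ leaves queue $k$ nonempty. Let $j'$ be the next visit to $k$ of positive length, which exists by boundedness. The move in (10) is feasible for small $u>0$. By (9),
$$\sum_{j<i<j'}b_i\ge D/27.\tag{11}$$

The time from the end of visit $j$ until queue $k$ next empties consists of such gaps and of visits to $k$. On each piece, $\sum_lq_l$ falls at average rate at least $\mu/27-4$. Hence queue $k$ empties within time $O(\varepsilon X)$.

From any instant, some visit to $k$ ends within time $23+7\varepsilon X$. So every interval of length $23+O(\varepsilon X)$ contains a zero of $q_k$. It follows that $X\le92+O(\varepsilon X)$, and therefore $X\le100$. In particular, $b_i\le100\varepsilon$ for all $i$.

If $j$ has phase other than 1, the gap in (11) contains a switchover of length at least 1. If the gap contains $\ell$ visits, then $D\ge\max\{1,\lfloor\ell/7\rfloor\}\ge\ell/14$. Its busy time is at most $100\varepsilon\ell\le1400\varepsilon D$, contradicting (11).

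### Step 2. Variations of reduced trajectories

Call a trajectory *reduced* if it is exhaustive at phases 2–7. Let $\sigma_i\in[0,1]$ be its first ratio in cycle $i$.

After a reduced cycle, each coordinate equals the time since the last visit to that queue. Hence, for an absolute constant $C_0$, every reduced cycle maps $[0,100]^4$ into the convex set
$$\mathcal B=(22,22,1,21)+[-C_0\varepsilon,C_0\varepsilon]^4 .$$
All cycles considered below start in $\mathcal B$.

In the coordinates (2), a visit with ratio $r$ acts by
$$z_k\leftarrow(1-r)z_k+r\varepsilon\sum_{l\ne k}z_l.\tag{12}$$
A reduced cycle thus contracts differences of $z$ by a factor $O(\varepsilon)$. In particular, each $\sigma\in[0,1]^{\mathbb Z}$ determines exactly one bounded reduced trajectory. We call $\sigma$ calibrated if this trajectory is.

Consider a family of reduced trajectories, starting at stage 1, whose states and visit lengths depend affinely on a parameter. Assume that all ratios after the first are fixed. Dots denote derivatives in the parameter. Put $u=-\dot z$, let $u^0$ be its initial value, and let $w_j$ be the value of $u_{k(j)}$ after visit $j$. Then $\dot b_j$ is the increment of $u_{k(j)}$ at visit $j$. At a visit with fixed ratio, $u$ follows (12).

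Let $\Gamma_j$ be the bracket in (10) when $j'$ is the next visit to the same queue. Let $\Gamma_k^0$ be that bracket for a fictitious visit to $k$ just before stage 1. Then
$$\sum_{j\ge1}\dot g_j=\mu\sum_{j\ge1}\Gamma_jw_j+\sum_k\big(\mu\Gamma_k^0-f(x^1)\big)u_k^0.\tag{13}$$
Indeed, each $g_j$ is a polynomial in $(x^j,b_j)$, and the variation is an absolutely convergent linear combination of the moves in (10), with coefficients $w_j$ and $u^0_k$. The term $-f(x^1)u_k^0$ removes the cost of the fictitious visit itself.

Since $(b_2,b_3,b_4)=\varepsilon(22,1,21)+O(\varepsilon^2)$, we have
$$\Gamma_1=-9b_2-9b_3+17b_4-40\varepsilon\theta=(150-40\theta)\varepsilon+O(\varepsilon^2),$$
$$(\Gamma_2,\Gamma_3,\Gamma_4)=(-22,-21,-27)+O(\varepsilon).$$
Also $\Gamma_j=O(1)$ for all $j$, and $\Gamma^0_k=O(\varepsilon)$ for all $k$.

### Step 3. Calibrated sequences take only the values 0 and 1

Vary $b_1$ over its feasible interval, keeping the initial state and all later ratios fixed. Then $u^0=0$, and (12) gives
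$$w_1=1,\qquad w_2,w_3,w_4=\varepsilon+O(\varepsilon^2),\qquad\sum_{j\ge5}|w_j|=O(\varepsilon^2).$$
Consequently $\dot b_j=w_j$ for $j\le4$, $\dot b_5=-1+O(\varepsilon^2)$, and $\dot b_j=O(\varepsilon)$ for $j\ge6$. This yields
$$\dot\Gamma_1=-\varepsilon+O(\varepsilon^2),\qquad(\dot\Gamma_2,\dot\Gamma_3,\dot\Gamma_4)=(-9,-9,17)+O(\varepsilon),$$
and $\dot\Gamma_j=O(1)$ for all $j$. The $w_j$ do not depend on $b_1$, so (13) gives
$$\sum_j\dot g_j=80-40\theta+O(\varepsilon),\qquad\sum_j\ddot g_j=\mu\sum_j\dot\Gamma_jw_j=-2+O(\varepsilon).$$

By (9), a calibrated choice of $b_1$ minimizes a strictly concave function on an interval. Hence every $\sigma_i$ is 0 or 1. The sign of the first derivative also shows that
$$\sigma\equiv0\ \text{ when }\theta=1,\qquad\sigma\equiv1\ \text{ when }\theta=3.\tag{14}$$

### Step 4. For fixed θ, the words 0ω0 and 1ω1 cannot both occur

Suppose that, for some possibly empty word $\omega$, one calibrated sequence contains $0\omega0$ and another contains $1\omega1$. The two sequences may coincide. Align the two occurrences, and let $u$ be the $z$-coordinates of the first trajectory minus those of the second.

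At the start of the cycle of the first letter, both states lie in $\mathcal B$, so $u=O(\varepsilon^2)$ by (2). After the first visit, $u_1=22\varepsilon+O(\varepsilon^2)$. Thus $a:=u_1+u_3+u_4$ is positive at that moment.

By (12), visit 2 sets $u_2=\varepsilon a$. Visits 3 and 4 produce positive values of at most $3\varepsilon a$. Visits 5–7 produce positive values of size $O(\varepsilon^2a)$. At the end of the cycle,
$$u_k>0\ \text{ for all }k,\qquad u_1,u_3,u_4=O(\varepsilon)u_2.\tag{15}$$

In each cycle of $\omega$, the two trajectories use the same ratios. The first visit then preserves positivity of $u$, and the same computation gives (15) again, with the same constant.

Let $x$ and $x'$ be the two states just before the last letter, and renumber so that the next stage is 1. Vary the initial state along $x+t(x'-x)$, $0\le t\le1$. Its initial variation $u^0$ satisfies (15).

Let $D_0(t)$ be the derivative (13) when the future ratios are those of the first trajectory, so the first ratio is 0. Let $D_1(t)$ be the derivative with the future ratios of the second trajectory, so the first ratio is 1. Two applications of (9) give
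$$\int_0^1D_0(t)\,dt\ \ge\ h_1(x')-h_1(x)\ \ge\ \int_0^1D_1(t)\,dt.\tag{16}$$

For either future, (12) and (15) give
$$w_1=O(\varepsilon)u_2^0,\qquad\sum_{j\ge2}|w_j|=O(\varepsilon^2)u_2^0.$$
Also $\Gamma_2^0=9b_1-\varepsilon\theta$. Since $\Gamma_1$ and all $\Gamma_k^0$ are $O(\varepsilon)$, formula (13) becomes
$$\mu u_2^0\big(9b_1-\varepsilon\theta+O(\varepsilon^2)\big)-f(x^1)\sum_ku_k^0 .$$
For $D_0$ we have $b_1=0$, and for $D_1$ we have $b_1=22\varepsilon+O(\varepsilon^2)$. Therefore
$$D_1(t)-D_0(t)=\big(198+O(\varepsilon)\big)u_2^0>0,$$
contradicting (16).

### Step 5. The frequency of ones is a continuous function of θ

We use the following fact [10, Proposition 2.1.3]. Suppose a set of binary words is closed under taking factors and contains no pair $0\omega0$, $1\omega1$. Then it is *balanced*: the numbers of ones in any two of its words of equal length differ by at most one.

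Apply this to all words occurring in calibrated sequences for a given $\theta$. The minimum number of ones in a word of length $\ell$ is superadditive in $\ell$, and the maximum is subadditive. They differ by at most one. By Fekete's lemma, there is a unique $\alpha(\theta)\in[0,1]$ such that $\ell\alpha(\theta)$ lies between them for every $\ell$. In particular, every calibrated sequence has frequency of ones equal to $\alpha(\theta)$.

By contraction, the cycle costs of the bounded reduced trajectory with a given $\sigma$ are continuous in $\theta$, uniformly in $\sigma$. Its mean cycle length is $s/(1-\rho)$. By (4) and Step 1, $c_*$ is the minimum over $\sigma$ of the upper average cost. Hence $c_*$ is continuous in $\theta$.

Now suppose $\theta_i\to\theta$ and $\alpha(\theta_i)\to\alpha'$. Choose $\sigma^{(i)}$ calibrated for $\theta_i$. When these sequences are used at parameter $\theta$, their upper mean slacks tend to zero, by the preceding paragraph. By (K), some shifts converge to a sequence calibrated for $\theta$.

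Every word of length $\ell$ in the limit has a number of ones within 1 of $\ell\alpha'$. Hence $\alpha'=\alpha(\theta)$, and $\alpha$ is continuous. By (14), $\alpha$ takes every value in $[0,1]$.

### Step 6. Conclusion

An optimal PE with $L$ cycles is calibrated, so $L\alpha(\theta)$ must be an integer. For each of the uncountably many $\theta$ with $\alpha(\theta)$ irrational, no optimal PE exists.

Fix such a $\theta$ and a periodic ratio sequence. If some queue is never served, its cost is infinite. Otherwise the sequence has a PE [1, Lemma 4.3], with average cost $c>c_*$. By Lemma 1 and Proposition 5, the long-run cost of its binomial-exhaustive policy tends to $c$ as $n\to\infty$. The cost of $\mathrm{BE}(r^*)$ tends to $c_*$. This proves (a).

For (b), choose $\theta$ with $\alpha(\theta)=1/L$. The number of cycles of any optimal PE is then a multiple of $L$.

In a calibrated sequence, the numbers of ones in windows of length $L$ have mean 1. By balance, their deviations from 1 all have the same sign, so the exceptional windows have density zero. There are therefore arbitrarily long stretches in which every such window contains exactly one 1. These stretches are $L$-periodic. The set of calibrated sequences is closed and shift-invariant, so it contains an $L$-periodic sequence. Its trajectory is an optimal PE with $L$ cycles. ∎
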